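\documentclass[12pt,leqno]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{condition}{Condition}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\p}{\partial}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\Dv}{\operatorname{Div}}
\newcommand{\rot}{\operatorname{rot}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\ts}{\tilde s}

\begin{document}
\title[Carleman estimate for linear viscoelasticity]{A short proof of a corrected Carleman estimate for linear viscoelasticity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the Carleman estimate for the viscoelasticity system with the Dirichlet boundary condition stated by Imanuvilov and Yamamoto in arXiv:1711.09276. As stated there, it is false. A pressure wave can be reflected entirely as a shear wave, which imposes a further condition on the weight, and the volume term carries one power too many of the second large parameter. First we prove the corrected estimate, using a multiplier identity, Fourier cut-offs and an ordinary differential equation in place of pseudodifferential factorization. Then we show by explicit examples that the corrections cannot be avoided.
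\end{abstract}
\maketitle

\section{Introduction and main results}

Let $\Omega\subset\R^n$ be a smooth bounded domain with outward unit normal $\nu$, and let $Q=(-T,T)\times\Omega$, $\Sigma=(-T,T)\times\p\Omega$. We write $x=(t,x')$, $\nabla=(\p_t,\nabla')$ and $D=-i\nabla$. The displacement $u$ of a clamped viscoelastic body satisfies
\begin{gather}
\rho\,\p_t^2u-L_{\lambda,\mu}u+\int_0^tL_{\tilde\lambda,\tilde\mu}u(t',x')\,dt'=F\quad\text{in }Q,\label{eq}\\
u|_\Sigma=0,\qquad u(\pm T,\cdot)=\p_tu(\pm T,\cdot)=0,\label{bc}
\end{gather}
where
\[
L_{\lambda,\mu}u=\mu\Delta u+(\lambda+\mu)\nabla'\dv u+(\dv u)\nabla'\lambda+(\nabla'u+(\nabla'u)^T)\nabla'\mu
\]
and $\tilde\lambda,\tilde\mu$ depend on $(x,t')$. The particular form of the first-order terms plays no role. We assume
\begin{equation}\label{coef}
\rho,\lambda,\mu\in C^2(\overline Q),\quad \rho,\ \mu,\ \lambda+\mu>0,\quad
\tilde\lambda,\tilde\mu\in C^2(\overline Q\times[-T,T]).
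\end{equation}
The squared speeds are $a=(\lambda+2\mu)/\rho$ and $b=\mu/\rho<a$. We set
\[
d=\dv u,\qquad \omega=\rot u=(\p_ku_j-\p_ju_k)_{j,k},\qquad v=(d,(\omega_{jk})_{j<k}).
\]

The components of $v$ satisfy weakly coupled wave equations. This yields Carleman estimates when $u$ has compact support or is observed near the whole boundary; see Imanuvilov, Isakov and Yamamoto \cite{IIY}, de Buhan and Osses \cite{dBO} and, recently, Seminario-Huertas \cite{S}. Scalar equations with memory are treated in \cite{CLY,LSY}. On an unobserved boundary the components are coupled at top order. Imanuvilov and Yamamoto studied this situation for the Lam\'e system in \cite{IY2,IY3} and for \eqref{eq} in \cite{IY}, which is the work closest to ours. They factorize both wave operators in a calculus of nonsmooth symbols and apply G\aa rding's inequality in each joint configuration of the roots. Our references to \cite{IY} concern the 2017 arXiv text. We have not compared the journal version, and we do not discuss the inverse problem.

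To state the estimate, let $\Gamma_0\subset\p\Omega$ be relatively open, $\Sigma_0=(-T,T)\times\Gamma_0$ and $\widetilde\Sigma=\Sigma\setminus\Sigma_0$. For $c\in\{a,b\}$ let
\[
\square_c=c^{-1}\p_t^2-\Delta,\qquad p_c(x,\xi)=|\xi'|^2-\xi_0^2/c,
\]
and let $\{p,q\}=p_\xi\cdot q_x-p_x\cdot q_\xi$.

\begin{condition}\label{C1}
The function $\psi\in C^3(\overline Q)$ satisfies $\psi>0$ and $\nabla'\psi\ne0$ on $\overline Q$, $t\,\p_t\psi<0$ for $t\neq0$, and $\p_\nu\psi<0$ on $\overline{\Sigma_0}$. For $c\in\{a,b\}$, $x\in\overline Q$, real $\xi\ne0$ and $s>0$,
\begin{gather}
\frac{\{p_c(x,\xi-is\nabla\psi),p_c(x,\xi+is\nabla\psi)\}}{2is}>0\quad\text{if }p_c(x,\xi+is\nabla\psi)=0,\label{pc1}\\
\{p_c,\{p_c,\psi\}\}>0\quad\text{if }p_c=\{p_c,\psi\}=0.\label{pc2}
\end{gather}
\end{condition}

\begin{condition}\label{C2}
On $\overline{\Sigma_0}$, no unit vector $e$ tangent to $\p\Omega$ satisfies
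\begin{equation}\label{conv}
b\,\p_e\psi+\sqrt{ab}\,|\p_\nu\psi|\ \le\ \sqrt{a+b}\,|\p_t\psi|\ \le\ a\,\p_e\psi-\sqrt{ab}\,|\p_\nu\psi|.
\end{equation}
\end{condition}

We put $\varphi=e^{\tau\psi}$, $\sigma=s\tau\varphi$ and $|f|_k^2=\sum_{|\beta|\le k}\sigma^{2(k-|\beta|)}|\p_x^\beta f|^2$. In this notation the norms of \cite{IY} are
\begin{align*}
\|u\|_{\mathcal B}^2&=\int_Q(\tau^2|u|_2^2+\tau\sigma|v|_1^2)e^{2s\varphi},\\
\|F\|_{\mathcal Y}^2&=\int_Q(|\dv F|^2+|\rot F|^2+|F|^2)e^{2s\varphi}+\int_\Sigma\tau\sigma|F|^2e^{2s\varphi}.
\end{align*}
The estimate involves boundary values of second derivatives of $u$. These are not defined in \cite{IY}, where their norms are treated as finite. We understand them as $L^2(\Sigma)$-limits along the parallel surfaces, and consider solutions for which these limits exist. Thus we prove an a priori estimate and not a trace theorem.

\begin{theorem}\label{T1}
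Assume \eqref{coef} and Conditions \ref{C1} and \ref{C2}. There exist $C$ and $\tau_0$ such that
\begin{equation}\label{main}
\tau^{-1}\|u\|_{\mathcal B}^2+\int_\Sigma\sigma|\p_\nu u|_1^2e^{2s\varphi}
\le C\Big(\|F\|_{\mathcal Y}^2+\int_{\widetilde\Sigma}\sigma|\p_\nu u|_1^2e^{2s\varphi}\Big)
\end{equation}
for all $\tau\ge\tau_0$, $s\ge1$ and all such solutions $u\in H^1(Q)\cap L^2(-T,T;H^2(\Omega))$ of \eqref{eq}, \eqref{bc} with $F,\dv F,\rot F\in L^2(Q)$.
\end{theorem}

This differs from \cite[Theorem 1.1]{IY} in three ways. There the hypothesis $|\p_t\psi|^2<b|\nabla'\psi|^2$ on $\overline{\Sigma_0}$ stands in place of Condition \ref{C2}, the factor $\tau^{-1}$ is absent, and the limiting case \eqref{pc2} of \eqref{pc1} is not written out. For each fixed $\tau$ the two inequalities are the same. We cannot prove the statement literally as printed, because it is false.

\begin{theorem}\label{T2}
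Let $n\ge2$, $\rho=1$, $\tilde\lambda=\tilde\mu=0$, and let $\lambda,\mu$ be constant. Let $\psi$ satisfy Condition \ref{C1}, except possibly \eqref{pc2}.

{\rm(i)} If \eqref{conv} holds at a point of $\Sigma_0$ near which $\p\Omega$ is flat, then for no $\tau$ does \eqref{main} hold uniformly for large $s$. This occurs in an example satisfying all the hypotheses of \cite[Theorem 1.1]{IY}.

{\rm(ii)} The estimate fails in the same sense if \eqref{pc2} fails at a point of $Q$.

{\rm(iii)} The factor $\tau^{-1}$ cannot be replaced by $\kappa(\tau)\tau^{-1}$ with $\kappa$ unbounded as $\tau\to\infty$.
\end{theorem}

Since \eqref{conv} implies $(a-b)\p_e\psi\ge2\sqrt{ab}\,|\p_\nu\psi|$, Condition \ref{C2} holds wherever $|\p_t\psi|^2\le b|\p_\nu\psi|^2$. It also holds wherever $a|\p_e\psi|^2<b|\p_\nu\psi|^2$ for all unit tangent $e$. The last inequality is used in \cite[Section 5, Case B]{IY}, although it does not follow from the hypotheses made there.

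Our proof has three steps.
\begin{enumerate}
\item We localize so finely that coefficients and tangential derivatives become numbers. Each wave equation is then treated separately, and gives one linear relation between its two Cauchy data.
\item The two speeds meet only in a few lines of linear algebra. The determinant has two factors: one gives Condition \ref{C2}, and the other is handled by the formula for $\Delta u_n$.
\item The memory is absorbed at the end as a perturbation of the Lam\'e system.
\end{enumerate}

The boundary conditions for $v$ and the Volterra substitution in Section \ref{S5} are taken from \cite{IY}. Reducing a Carleman estimate to a Lopatinskii condition follows the viewpoint of Tataru \cite{T}, and the multiplier in Section \ref{S4}, Case B, is a simple symmetrizer in the spirit of Kreiss \cite{Kr}. Lemma \ref{scalar} is classical in substance \cite{H,IK}; for the attainable powers of $\tau$ in scalar estimates see Le Rousseau \cite{LR}. We also use MacCamy's resolvent device \cite{M}, a form of Klibanov's inequality \cite{K}, the energy argument of \cite{IY1} and a duality argument of the kind used for weak solutions in \cite{IP}. All of these are proved below in the form needed.

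Theorem \ref{T1} is proved in Sections \ref{S2}--\ref{S5} and Theorem \ref{T2} in Section \ref{S6}. Three auxiliary lemmata are placed in Section \ref{S7}.

\section{Proof of Theorem \ref{T1}}\label{S2}

Let $\ell=s\varphi$ and $\delta=\operatorname{dist}(x',\p\Omega)$. Constants $C$ do not depend on $u$, $s\ge1$ or large $\tau$. Exponents $K$ depend only on $n$, and $o(1)$ refers to $\tau\to\infty$. Since $\psi>0$,
\[
\nabla\ell=\sigma\nabla\psi,\qquad\nabla\sigma=\tau\sigma\nabla\psi,\qquad\tau^K/\sigma=o(1).
\]
By \eqref{eq} and \eqref{bc}, the extension of $u$ by zero to $|t|>T$ belongs to $H^2$. We extend $a,b,\psi$ to a neighborhood of $\overline Q$. Integrations by parts involving $v$ are performed on $\{\delta>r\}$ after mollification, by Friedrichs' lemma, and then $r\to0$.

With $(\Dv\omega)_j=\sum_k\p_k\omega_{jk}$ we have
\begin{equation}\label{lap}
\Delta u=\nabla'd+\Dv\omega,
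\end{equation}
so the principal part of $\rho^{-1}L_{\lambda,\mu}u$ is $L_0u=a\nabla'd+b\Dv\omega$. On $\Sigma$ we have $\p_ju=\nu_j\p_\nu u$, and hence
\begin{equation}\label{trace}
\p_\nu u=d\nu+\omega\nu,\quad \omega_{jk}=\nu_k\p_\nu u_j-\nu_j\p_\nu u_k,\quad |u|_2\asymp|\p_\nu u|_1\asymp|v|_1 .
\end{equation}
For the last relation, differentiate the first tangentially and obtain $\p_\nu^2u$ from \eqref{lap}. We set
\begin{gather*}
I=\int_Q\sigma(|v|_1^2+|\p_t^2u|^2)e^{2\ell},\qquad J(\Sigma')=\int_{\Sigma'}\sigma|v|_1^2e^{2\ell},\qquad J=J(\Sigma),\\
H=\int_Q|\square v|^2e^{2\ell}+\int_\Sigma\sigma|L_0u|^2e^{2\ell},\qquad\square v=(\square_ad,\square_b\omega).
\end{gather*}
The last part of Section \ref{S5} shows independently that $H$ is finite. The main step is the following.

\begin{proposition}\label{P1}
$J(\Sigma_0)\le CH+o(1)(I+J)$.
\end{proposition}

We begin with a multiplier identity. Let $g$ be a real symmetric $C^2$ matrix with $g\nu=\nu$ on the boundary. Write $\langle\xi,\eta\rangle=g\xi\cdot\eta$, $p(\xi)=\langle\xi,\xi\rangle$ and
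\begin{gather*}
q=p(\nabla\ell),\qquad Sw=-\nabla\cdot(g\nabla w)-qw,\\
Xw=\langle\nabla\ell,\nabla w\rangle,\qquad\mathcal L=p(\nabla w)-qw^2.
\end{gather*}
For real $w,m$ and a real vector field $Z$, identified with the symbol $Z\cdot\xi$, the divergence theorem gives
\begin{equation}\label{id}
\begin{split}
\int Sw\,(2Zw+mw)={}&\int\Big(\{p,Z\}(\nabla w)+(Zq)w^2\\
&\qquad+(m-\nabla\cdot Z)\mathcal L+w\langle\nabla m,\nabla w\rangle\Big)\\
&+\int_\Sigma\Big((Z\cdot\nu)\mathcal L-\p_\nu w\,(2Zw+mw)\Big).
\end{split}
\end{equation}
For complex $w$ we add the formulae for $\re w$ and $\im w$. We shall use Finsler's lemma \cite{F}: if a real quadratic form $G_1$ is positive at the nonzero zeros of another form $G_2$, then $G_1+\kappa G_2$ is positive definite for some $\kappa\in\R$.

\begin{lemma}\label{scalar}
Let $p=p_c$ and $w=e^\ell f$, where $f$ is supported in a small fixed neighborhood of $\{|t|\le T\}$. With $\mathfrak b(w)=\p_\nu\psi\,\mathcal L-2\p_\nu w\langle\nabla\psi,\nabla w\rangle$,
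\begin{equation}\label{hyp}
C^{-1}\int\sigma|w|_1^2+\int_\Sigma\sigma\mathfrak b(w)\le C\int|\square_cf|^2e^{2\ell}+C\tau\int_\Sigma|w|_1^2,
\end{equation}
the cylinder being lengthened accordingly. For fixed $t$ and $k\in\R$, $f\in H^2(\Omega)\cap H^1_0(\Omega)$ and $w=\sigma^ke^\ell f$,
\begin{equation}\label{ell}
\int_\Omega\big(\tau\sigma^3w^2+\sigma^2(\nabla'\psi\cdot\nabla'w)^2\big)\le C\int_\Omega\sigma^{2k}|\Delta f|^2e^{2\ell}+C\int_{\p\Omega}\sigma|\p_\nu w|^2 .
\end{equation}
\end{lemma}

\begin{proof}
Take $Z=X$ and $m=\nabla\cdot X+\sigma\kappa$, where $\|\kappa\|_{C^1}\le C\tau$. Then
\[
Sw+(2Xw+mw)=e^\ell\square_cf+O(\tau|w|_1).
\]
We square this and compute the cross term by \eqref{id}. The boundary integrand is $\sigma\mathfrak b(w)+O(\tau|w|_1^2)$. The volume integrand is $\sigma\mathcal G(\nabla w,\sigma w)+O(\tau^2|w|_1^2)$, where $h=\frac12\{p,\{p,\psi\}\}$ and
\begin{align*}
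\mathcal G(\xi,r)={}&h(\xi)+r^2h(\nabla\psi)+2\tau\big(\langle\nabla\psi,\xi\rangle^2+r^2p(\nabla\psi)^2\big)\\
&+\kappa\big(p(\xi)-r^2p(\nabla\psi)\big).
\end{align*}
The left side of \eqref{pc1} equals $2h(\xi)+2s^2h(\nabla\psi)$. So $h(\xi)+r^2h(\nabla\psi)>0$ at all nonzero solutions of $\langle\nabla\psi,\xi\rangle=0$, $p(\xi)=r^2p(\nabla\psi)$. (If $\xi=0$, use \eqref{pc2} at the covector $\nabla\psi$.) At each $x$, Finsler's lemma on the hyperplane $\langle\nabla\psi,\xi\rangle=0$ gives a number $\kappa$ for which $\mathcal G$ is positive definite when $\tau$ is large. The same $\kappa$ works near $x$, and $\mathcal G$ is affine in $\kappa$ and nondecreasing in $\tau$. A partition of unity therefore makes $\mathcal G$ uniformly positive near $\overline Q$, which proves \eqref{hyp}.

For \eqref{ell} we do the same in the variables $x'$, with $g$ the identity and $\kappa=\tau|\nabla'\psi|^2$. The factor $\sigma^k$ affects only the error $O(\tau|w|_1)$. Now $\mathcal G\ge C^{-1}\tau(|\xi|^2+r^2)$, and we also retain the square $(2Xw+mw)^2$.
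\end{proof}

Next we localize. Fix $x^*\in\overline{\Sigma_0}$ and rotate the axes so that $\nu(x^*)=-e_n$. Let $y=(\tilde y,y_n)$, $\tilde y=(y_0,\dots,y_{n-1})$, be boundary normal coordinates centered at $x^*$, with $y_n=\delta$ and $\p y/\p x=\mathrm{Id}$ at $x^*$. The components of $u$ and $v$ remain Cartesian. Put
\[
\ts=\sigma(x^*),\quad(\theta,N)=\nabla\psi(x^*),\quad\vartheta=e^{-\ts Ny_n},\quad B=\{|y|<\tau^{-2}\}.
\]
Here $N=|\p_\nu\psi(x^*)|\ge C^{-1}$. Let $\eta\in C_0^\infty(B)$ be a rescaled fixed cut-off equal to $1$ on $\frac12B$, and let $\eta_1(y)=\eta(y/2)$.

Write the principal parts of $\square_c$, $-\Delta$ and $v\mapsto\p_{x_n}d-\sum_j\p_{x_j}\omega_{jn}$ in the variables $y$. Replace $\nabla$ by $\nabla-\nabla\ell$, keeping all coefficients on the left, and call the resulting operators $A_c$, $A_\infty$ and $M$. Let $A$ act as $A_a$ on $d$ and as $A_b$ on $\omega$. To define these operators on $\R^{n+1}_+$, replace each coefficient $\gamma$ of the principal parts, and each component $\gamma$ of $\nabla\ell/\ts$, by $\gamma(0)+\eta(y/4)(\gamma-\gamma(0))$. Nothing changes on $2B$, the coefficient of $\p_n^2$ in $A_c$ and $A_\infty$ is $-1$, and
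\begin{equation}\label{freeze}
\gamma=\gamma(0)+O(\tau^{-1}),\qquad\|\gamma\|_{C^2}\le\tau^K .
\end{equation}

Fix $\chi\in C_0^\infty(\R^n)$ supported in the unit ball and equal to $1$ near $0$. For $\xi\in\R^n$ set
\begin{gather*}
\Lambda=|(\xi,\ts)|,\qquad\zeta=(\xi+i\ts\theta)/\Lambda,\qquad\Theta=\chi\big(\tau(D_{\tilde y}-\xi)/\Lambda\big),\\
w=\Theta(\eta e^\ell v),\qquad U=\Theta(\eta e^\ell u_n),\\
W=(W^0,W^1)=\big(\Lambda w,\ (D_n+i\ts N)w\big)\big|_{y_n=0}.
\end{gather*}
Both $w$ and $U$ are in $H^2$; for $\p_n^2w$ this follows from $\square v\in L^2$. By Plancherel's theorem, for each $y_n$,
\begin{equation}\label{number}
D_{\tilde y}=\xi+O(\Lambda/\tau)\quad\text{in operator norm on the range of }\Theta.
\end{equation}
Write $W^m=(d^m,\omega^m)$. Let $\mathbf r$ be the following list of functions, where $1\le j,k<n$:
\begin{equation}\label{list}
\begin{gathered}
\omega^0_{jk},\qquad\Lambda\p_nU|_{y_n=0}-d^0,\qquad\omega^1_{jk}+\zeta_j\omega^0_{kn}-\zeta_k\omega^0_{jn},\\
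a(x^*)\zeta_jd^0+b(x^*)\omega^1_{jn},\qquad a(x^*)d^1-b(x^*)\textstyle\sum_j\zeta_j\omega^0_{jn}.
\end{gathered}
\end{equation}
Let $\|\cdot\|$ and $\|\cdot\|_\p$ be the norms of $L^2(\R^{n+1}_+)$ and $L^2(\R^n)$, and let $\|w\|_1^2=\|\nabla w\|^2+\ts^2\|w\|^2$. We collect all the errors in
\[
E=\|Aw\|^2+\tau^4\|w\|_1^2+\Lambda^2\|\vartheta(A_\infty U+Mw)\|^2+\ts\|\mathbf r\|_\p^2+\ts\|(1-\eta_1)W\|_\p^2 .
\]

\begin{proposition}\label{P2}
For large $\tau$ we have $\ts\|W\|_\p^2\le CE$, uniformly in $x^*$ and $\xi$.
\end{proposition}

\begin{proof}[Proof that Proposition \ref{P2} implies Proposition \ref{P1}]
We integrate against $(\tau/\Lambda)^nd\xi$ and use Lemma \ref{A1} on each hyperplane $y_n=\mathrm{const}$. The left side gives at least $C^{-1}J(\Sigma\cap\frac12B)$.

Since $A(\eta e^\ell v)=\eta e^\ell\square v+O(\tau^2e^\ell|v|_1)$, the first two terms of $E$ give at most
\[
C\int_{Q\cap B}\big(|\square v|^2+\tau^K|v|_1^2\big)e^{2\ell}.
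\]
By \eqref{lap}, $A_\infty(\eta e^\ell u_n)+M(\eta e^\ell v)$ is a combination of $e^\ell\nabla u$ and $\ts e^\ell u$ with coefficients supported in $B$ and of size $\tau^K$ in $C^1$. So the third term, commutators included, gives at most
\[
\tau^K\int_{Q\cap B}\vartheta^2|u|_2^2e^{2\ell}\le C\tau^K\int_{Q\cap B}(1+\sigma\delta)^{-2}|u|_2^2e^{2\ell}.
\]

We turn to \eqref{list}. Its first two entries are $\Lambda\Theta\eta e^\ell$ applied to $\omega_{jk}$ and to $-\p_\nu u_n-d$. By \eqref{trace}, on $\Sigma$ these are combinations of the components of $v$ with smooth coefficients vanishing at $x^*$. The other entries come from the identity $\p_n\omega_{jk}+\p_j\omega_{kn}-\p_k\omega_{jn}=0$ and from the components of $-i\eta e^\ell L_0u$. We freeze the coefficients in these expressions, with a pointwise error $O(\tau^{-1}e^\ell|v|_1)$. Then we apply $\Theta$, use \eqref{number}, and drop the multiples of the entries $\omega^0_{jk}$. Finally, $(1-\eta_1)\Theta=[\Theta,\eta_1]$ on functions supported in $B$. Hence the last two terms of $E$ give at most
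\[
C\int_{\Sigma\cap B}\sigma|L_0u|^2e^{2\ell}+o(1)J(\Sigma\cap B).
\]

Cover $\overline{\Sigma_0}$ by sets $\frac12B$ such that the sets $B$ have bounded overlap. Summing, and using Lemma \ref{A2} for the third term, we obtain Proposition \ref{P1}.
\end{proof}

Suppose that Proposition \ref{P2} is false. After scaling $u$, there is a sequence of data $(u,s,\tau,x^*,\xi)$ along which
\begin{equation}\label{seq}
\tau\to\infty,\qquad\|W\|_\p=1,\qquad E=o(\ts).
\end{equation}
We may assume that $x^*$ and the axes converge and that $(\xi,\ts)/\Lambda\to(\hat\xi,\hat s)$. Until the contradiction is reached, $a,b,\theta,N,\zeta$ denote the limits, so that $\zeta=\hat\xi+i\hat s\theta$. A prime selects the components $1,\dots,n-1$, and $f_1\approx f_2$ means $\|f_1-f_2\|_\p\to0$. Define
\[
\alpha_c^2=\zeta_0^2/c-\zeta'\cdot\zeta',\qquad Y_c=\theta'\cdot\hat\xi'-\theta_0\hat\xi_0/c,
\]
so that $\im\alpha_c^2=-2\hat sY_c$. We choose the root so that either $\im\alpha_c>0$, or $\alpha_c$ is real and $\alpha_cY_c\le0$. For real $\alpha_c$ we have $\hat sY_c=0$, and we put
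\[
R_c=\alpha_c^2+\hat s^2N^2-Y_c^2/N^2.
\]
Note that $R_c\le0$ forces $\hat s=0$.

\begin{proposition}\label{P3}
Each component of $w$ with squared speed $c$ satisfies $W^1\approx\alpha_cW^0$. If $\alpha_c$ is real and $R_c>0$, then for this component $W^0\approx W^1\approx0$.
\end{proposition}

We prove this in the next two sections. There $w$ is a single component and the index $c$ is mostly omitted.

\section{Case $\im\alpha_c>0$}\label{S3}

Since $|\alpha^2-k^2|\ge C^{-1}(1+k^2)$ for real $k$, the sine transform gives
\begin{equation}\label{ode}
\|z-z(0)e^{i\alpha r}\|_{H^2}\le C\|z''+\alpha^2z\|_{L^2},\qquad z\in H^2(\R_+;L^2(\R^n)).
\end{equation}
Take $z=\Lambda\vartheta w$ as a function of $r=\Lambda y_n$. Then $z(0)=W^0$ and $z'(0)=iW^1$. The factor $\vartheta\le1$ removes the normal derivative of the weight from $A_c$, so \eqref{freeze}, \eqref{number} and \eqref{seq} give
\[
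\|z''+\alpha^2z\|_{L^2}\le\Lambda^{-1/2}\|A_cw\|+o(1)\|z\|_{H^1}=o(1)(1+\|z\|_{H^1}).
\]
By \eqref{ode}, $z$ is bounded in $H^2$ and
\begin{equation}\label{profile}
z=W^0e^{i\alpha r}+o(1)\quad\text{in }H^2 .
\end{equation}
In particular $W^1\approx\alpha W^0$.

\section{Case $\im\alpha_c=0$}\label{S4}

Let $V=D_nw|_{y_n=0}\approx W^1-i\hat sNW^0$. If $Z$ converges uniformly to a constant vector $(\tilde Z,Z_n)$ and $m=o(\Lambda)$, then by \eqref{freeze} and \eqref{number} the boundary integral in \eqref{id} equals
\begin{equation}\label{form}
Z_n\big(\|V\|_\p^2+(\alpha^2+\hat s^2N^2)\|W^0\|_\p^2\big)+2(\tilde Z\cdot\hat\xi)\re(V,W^0)_\p+o(1).
\end{equation}

{\bf Case A.} Let $R\ge0$. We apply \eqref{hyp} to $f=e^{-\ell}\eta_1w$ and divide by $\ts$. By \eqref{seq} the right side tends to zero, and $\eta_1W\approx W$. The boundary term is \eqref{form} with $Z_n=N$ and $\tilde Z\cdot\hat\xi=Y$. Completing the square, we find
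\[
\|V+(Y/N)W^0\|_\p^2+R\|W^0\|_\p^2\le o(1).
\]
If $R>0$, then $W\approx0$. If $R=0$, then $\hat s=0$ and $\alpha=-Y/N$, so $W^1\approx\alpha W^0$.

{\bf Case B.} Let $R<0$. Then $\hat s=0$, $|\hat\xi|=1$ and $|Y|>N|\alpha|$. Fix $\varepsilon\in(0,1)$. At the points $(r,r_0)=(\pm\alpha,1)$ the form
\[
G_1(r,r_0)=4(Nr+Yr_0)\big(r-(\alpha-\varepsilon Y)r_0\big)
\]
takes the values $4\varepsilon Y(Y+N\alpha)$ and $4(Y-N\alpha)(\varepsilon Y-2\alpha)$. Both are positive, since $\alpha Y\le0$. Hence $G_1+\kappa(r^2-\alpha^2r_0^2)$ is positive definite for some $\kappa$.

We use \eqref{id} in the variables $y$, with the modified coefficients and with
\[
Z=\p_n-(\alpha-\varepsilon Y)\,\hat\xi\cdot\nabla_{\tilde y},\qquad m=\kappa\ts .
\]
We have $A_cw=Sw+2Xw+O(\tau^K|\nabla w|)$ and $\ts=o(\Lambda)$. So, up to $o(\ts)\|w\|_1^2$, the volume terms in $\re(A_cw,2Zw+mw)$ are $4\re(Xw,Zw)+m\int\mathcal L$. With the same accuracy, this is $\ts$ times the integral of our positive form at $(D_nw,\Lambda w)$. Together with \eqref{form} this gives
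\[
C_\varepsilon^{-1}\ts\|w\|_1^2+\|W^1-\alpha W^0\|_\p^2\le C_\varepsilon\|A_cw\|\,\|w\|_1+C\varepsilon+o(1),
\]
with $C$ independent of $\varepsilon$. Since $\|A_cw\|^2=o(\ts)$ and $\varepsilon$ is arbitrary, $W^1\approx\alpha W^0$. This proves Proposition \ref{P3}.

\section{End of the proof}\label{S5}

We first finish the proof of Proposition \ref{P2}. Let $f=(\omega^0_{jn})_{1\le j<n}$. From $\mathbf r\approx0$ and Proposition \ref{P3} we get $\omega_{jk}^0\approx\omega^1_{jk}\approx0$ for $j,k<n$, and
\begin{equation}\label{alg}
\zeta_jf_k\approx\zeta_kf_j,\qquad a\zeta'd^0+b\alpha_bf\approx0,\qquad a\alpha_ad^0\approx b\,\zeta'\cdot f .
\end{equation}
If $d^0\approx0$, these relations give $\alpha_bf\approx(\zeta'\cdot\zeta')f\approx0$. If $f\approx0$, they give $\alpha_ad^0\approx(\zeta'\cdot\zeta')d^0\approx0$. Moreover, $\alpha_c=\zeta'\cdot\zeta'=0$ implies $\zeta_0=0$, hence $\hat s>0$ and $R_c>0$. So along any subsequence $d^0\approx0$ is equivalent to $f\approx0$, and either implies $W\approx0$.

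By \eqref{seq}, both $\|d^0\|_\p$ and $\|f\|_\p$ therefore stay away from zero. Consequently $R_c\le0$ whenever $\alpha_c$ is real. Eliminating $f$ from \eqref{alg} gives $\zeta'\cdot\zeta'+\alpha_a\alpha_b=0$, and so
\begin{equation}\label{det}
0=ab(\alpha_a+\alpha_b)(\zeta'\cdot\zeta'+\alpha_a\alpha_b)=\zeta_0^2\,(a\alpha_a+b\alpha_b).
\end{equation}

{\bf Case A.} Let $a\alpha_a+b\alpha_b=0$. As $\im\alpha_c\ge0$, both roots are real, and then $\hat s=0$. It follows that $b|\hat\xi'|^2=a\alpha_a^2$ and $\hat\xi_0^2=(a+b)|\hat\xi'|^2$; in particular $\alpha_a\neq0$. Put $(\gamma,e)=-\sqrt{ab}\,\hat\xi/(a\alpha_a)$, so that $|e|=1$ and $\gamma^2=a+b$. The inequalities $R_c\le0$ say that $N+Y_c/\alpha_c\le0$, that is,
\[
b\,\theta'\cdot e+\sqrt{ab}\,N\le\gamma\theta_0\le a\,\theta'\cdot e-\sqrt{ab}\,N .
\]
Since $a>b$, this forces $\theta'\cdot e>0$, and hence $\gamma\theta_0=\sqrt{a+b}\,|\theta_0|$. This contradicts Condition \ref{C2}.

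{\bf Case B.} Let $\zeta_0=0$. (This zero of the determinant is not among those listed in \cite[Section 5]{IY}.) Real roots would give $\hat s=0$ and $\alpha_c^2=-1$. Therefore $\alpha_a=\alpha_b=\alpha$ with $\im\alpha>0$, and \eqref{profile} holds for every component of $w$.

Now let $z=\Lambda^2\vartheta U$, as a function of $r=\Lambda y_n$. Then $z(0)=0$ and $z'(0)\approx d^0$. As in Section \ref{S3}, the third term of $E$ and \eqref{profile} give
\[
\|z''+\alpha^2z-i(\alpha d^0-\zeta'\cdot f)e^{i\alpha r}\|_{L^2}=o(1)(1+\|z\|_{H^1}).
\]
By \eqref{ode}, $z$ is bounded in $H^2$. We multiply by $e^{i\alpha r}$, integrate over $\R_+$ and use \eqref{alg}:
\[
d^0\approx z'(0)\approx\frac{\alpha d^0-\zeta'\cdot f}{2\alpha}\approx\frac{b-a}{2b}\,d^0 .
\]
Thus $(a+b)d^0\approx0$, again a contradiction. Propositions \ref{P2} and \ref{P1} are proved.

\medskip
Next, \eqref{hyp} gives $\int_Q\sigma|v|_1^2e^{2\ell}\le C(H+J)$. The field $G=\p_t^2u-L_0u$ equals $-L_0u$ on $\Sigma$, and $|\dv G|+|\rot G|\le C(|\square v|+|\nabla v|)$. Hence Lemma \ref{A3} gives $I\le C(H+J)$. With Proposition \ref{P1} we obtain
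\begin{equation}\label{lame}
I+J\le C\big(H+J(\widetilde\Sigma)\big).
\end{equation}

It remains to bring in the memory by proving
\begin{equation}\label{mem}
H\le C\|F\|_{\mathcal Y}^2+o(1)(I+J).
\end{equation}
Let $\mathcal Tf=\big|\int_0^t|f|\,dt'\big|$. If $t'$ lies between $0$ and $t$, then $\sigma(t,x')\le\sigma(t',x')$ and
\[
\ell(t',x')-\ell(t,x')\ge\tau\big(\psi(t',x')-\psi(t,x')\big)\ge\tau\beta(|t-t'|),
\]
where $\beta(r)>0$ for $r>0$ by monotonicity and compactness. The integral of $e^{-\tau\beta}$ tends to zero. By Young's inequality, uniformly in $x'$ and for $k=0,1$,
\begin{equation}\label{volt}
\begin{gathered}
\int_{-T}^T\sigma^k(\mathcal Tf)^2e^{2\ell}dt\le o(1)\int_{-T}^T\sigma^kf^2e^{2\ell}dt,\\
\int_{-T}^Te^{2\ell}dt\le o(1)e^{2\ell(0,x')}.
\end{gathered}
\end{equation}
On $\Sigma$, equation \eqref{eq} gives $|L_0u|\le C(|F|+|\nabla u|+\mathcal T|u|_2)$. By \eqref{trace} and \eqref{volt}, the boundary part of $H$ satisfies \eqref{mem}.

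For the volume part let $\Psi=|\dv F|+|\rot F|+|F|+|u|_2$. By Lemma \ref{A2} and \eqref{volt}, $\int_Q(\Psi+\mathcal T\Psi)^2e^{2\ell}$ is bounded by the right side of \eqref{mem}. Let $v$ now be one component, with squared speed $c$. Let $\tilde c$ be $(\tilde\lambda+2\tilde\mu)/\rho$ or $\tilde\mu/\rho$ accordingly, and put
\[
f=v-\int_0^t(\tilde c/c)\,v(t',x')\,dt'.
\]
Dividing \eqref{eq} by $\rho$ and applying $\dv$ or $\rot$, we get $|\square_cf|\le C(\Psi+\mathcal T\Psi)$. The Neumann series inverts the substitution: $v=f+\int_0^tk(x,t')f(t',x')\,dt'$ with $k\in C^2$. We apply $\square_c$ to this formula. Under the integral we write $\Delta f=c^{-1}\p_t^2f-\square_cf$ and integrate by parts once in $t'$, in $H^{-1}(\Omega)$. The result is
\[
|\square_cv|\le C\big(\Psi+\mathcal T\Psi+|\p_tf(0,x')|\big).
\]

Finally, multiply $\square_cf$ by $e^{2\ell}\p_tf$ and by a cut-off in $t$ equal to $1$ at $0$ and to $0$ near $T$. Integration over $(0,T)\times\Omega$ gives
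\[
\int_\Omega\big(|\p_tf|^2e^{2\ell}\big)\big|_{t=0}\le C\int_Q(\sigma|\nabla f|^2+|\square_cf|^2)e^{2\ell}+C\int_\Sigma|\nabla f|^2e^{2\ell}.
\]
Since $|\nabla f|\le C(|v|_1+\mathcal T|v|_1)$, the right side is at most $C(\|F\|_{\mathcal Y}^2+I+J)$. The second inequality in \eqref{volt} now yields \eqref{mem}.

From \eqref{lame} and \eqref{mem} we have $I+J\le C(\|F\|^2_{\mathcal Y}+J(\widetilde\Sigma))$. By \eqref{trace} and Lemma \ref{A2}, this implies \eqref{main}. Theorem \ref{T1} is proved. \qed

\section{Proof of Theorem \ref{T2}}\label{S6}

Complex test functions are allowed, because the equation is real. If $u=\nabla'\phi$, then $F=a\nabla'\square_a\phi$. If $u=\nabla^\perp\phi$, where $\nabla^\perp=e_1\p_n-e_n\p_1$, then $F=b\nabla^\perp\square_b\phi$.

(i) Let \eqref{conv} hold at $x^*$ with $e=e_1$, and let $\Omega=\{x_n>0\}$ nearby. Choose $\gamma=\pm\sqrt{a+b}$ with $\gamma\p_t\psi(x^*)\le0$. Set
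\begin{align*}
\Phi_a&=x_1-\sqrt{b/a}\,x_n-\gamma t,&\mathcal X_a&=\p_n-(\gamma\p_t+a\p_1)/\sqrt{ab},\\
\Phi_b&=x_1+\sqrt{a/b}\,x_n-\gamma t,&\mathcal X_b&=\p_n+(\gamma\p_t+b\p_1)/\sqrt{ab}.
\end{align*}
Then $p_c(\nabla\Phi_c)=0$, and $\mathcal X_c$ is the direction of the corresponding rays. Thus, for a fixed amplitude $\phi$ and $k\to\infty$,
\[
|\square_c(\phi e^{ik\Phi_c})|\le Ck|\mathcal X_c\phi|+O(1).
\]
The inequalities \eqref{conv} say exactly that $\mathcal X_c\psi(x^*)\le0$ for both $c$. The two phases agree on $x_n=0$, and $\nabla'\Phi_a=\sqrt{b/a}\,\nabla^\perp\Phi_b$. So one pressure wave and one shear wave cancel on the boundary. This is the classical phenomenon of total mode conversion.

Let $\phi_a,\phi_b$ be smooth, supported near $x^*$, and equal on $x_n=0$. Fix $\beta\in C_0^\infty(\R)$ equal to $1$ near $0$, and put
\begin{gather*}
u^0=k^{-3}\big(\nabla'(\phi_ae^{ik\Phi_a})-\sqrt{b/a}\,\nabla^\perp(\phi_be^{ik\Phi_b})\big),\\
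u=u^0-\beta(kx_n)\,u^0|_{x_n=0}.
\end{gather*}
Then $u$ satisfies \eqref{bc} and vanishes near $\widetilde\Sigma$. By the cancellation, $u^0|_{x_n=0}$ is $k^{-3}e^{ik(x_1-\gamma t)}$ times a fixed smooth function. So the derivatives of the correction are $O(1/k)$ up to order two, and those of order three are bounded and supported in a set of measure $O(1/k)$. Hence $F=O(1/k)$ uniformly, while $|\p_1\p_nu|\ge2|\phi_a|-O(1/k)$ on $\Sigma$. Letting $k\to\infty$ in \eqref{main}, we get
\begin{equation}\label{ray}
\int_\Sigma\sigma|\phi_a|^2e^{2\ell}\le C\int_Q\big(|\mathcal X_a\phi_a|^2+|\mathcal X_b\phi_b|^2\big)e^{2\ell}.
\end{equation}

Now fix $\tau$ and take
\[
\phi_c=\beta(\sqrt s\,|x-x^*|)\exp\big(-\ell(x^*)-\nabla\ell(x^*)\cdot(x-x^*)+x_n\mathcal X_c\ell(x^*)\big).
\]
The exponential is annihilated by $\mathcal X_c$. On the support of $\phi_c$, its product with $e^\ell$ is bounded above for $x_n\ge0$ and bounded below for $x_n=0$, uniformly in $s$. So \eqref{ray} gives $s^{1-n/2}\le Cs^{1-(n+1)/2}$, which is false for large $s$.

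For the example take $\rho=\lambda=\mu=1$, so that $a=3$ and $b=1$, and take $T=7/4$. Let $\Omega\subset\{|x'|<1/10,\ x_n>0\}$, with a flat piece $\Gamma_0\subset\{x_n=0\}$ of its boundary containing $0$. Let
\[
\psi=2+x_1+\tfrac1{10}x_n+\tfrac12|x'|^2-\tfrac14t^2 .
\]
Then $\psi>0$, $t\p_t\psi<0$ for $t\ne0$, and $\p_\nu\psi=-1/10$ on $\overline{\Sigma_0}$. Also $|\p_t\psi|\le7/8<|\nabla'\psi|$, so $p_c(\nabla\psi)>0$ on $\overline Q$ for both $c$. The form $h(\xi)=2|\xi'|^2-\xi_0^2/c^2$ is positive when $p_c(\xi)\ge0$ and $\xi\ne0$. Since $p_c(\xi)=s^2p_c(\nabla\psi)$ at the points in \eqref{pc1}, both \eqref{pc1} and \eqref{pc2} hold. Thus every hypothesis of \cite[Theorem 1.1]{IY} is satisfied. Yet at $t=3/2$, $x'=0$, $e=e_1$, the inequalities \eqref{conv} read
\[
1+\sqrt3/10\le3/2\le3-\sqrt3/10,
\]
and they are true.

(ii), (iii) Suppose that \eqref{main} holds with $\kappa\tau^{-1}$ in place of $\tau^{-1}$. Let $\mathcal X=\p_t+\sqrt c\,\p_1$ and suppose that $\mathcal X\psi(x^*)=0$ at some $x^*\in Q$. Let $u$ be $k^{-3}\nabla'$ (for $c=a$) or $k^{-3}\nabla^\perp$ (for $c=b$) applied to $\phi e^{ik(x_1-\sqrt c\,t)}$, with $\phi\in C_0^\infty(Q)$. As $k\to\infty$ we obtain
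\[
\kappa\int_Q\sigma|\phi|^2e^{2\ell}\le C\int_Q|\mathcal X\phi|^2e^{2\ell}.
\]
No transversal derivative occurs, so the same inequality holds on the integral line of $\mathcal X$ through $x^*$. We rescale this line by $\sigma(x^*)^{1/2}$ and let $s\to\infty$. With $h_*=\mathcal X^2\psi(x^*)$, this gives
\[
\kappa\int_\R\phi^2e^{h_*r^2}dr\le C\int_\R(\phi')^2e^{h_*r^2}dr,\qquad\phi\in C_0^\infty(\R).
\]
If \eqref{pc2} fails at $x^*$, then after a rotation we are in this situation with $h_*\le0$. The choice $\phi(r)=\beta(\varepsilon r)$, $\varepsilon\to0$, gives a contradiction and proves (ii). For (iii), take $x^*$ with $t=0$ and rotate so that $\p_1\psi(x^*)=0$. Any fixed $\phi\neq0$ then bounds $\kappa$ independently of $\tau$. \qed

\section{Appendix}\label{S7}

We prove the three lemmata used above. They rely only on \eqref{lap}, \eqref{trace} and \eqref{ell}. In the first, $\|f\|_{(k)}=\|(|D|^2+\ts^2)^{k/2}f\|_\p$ and $d\mathfrak m=(\tau/\Lambda)^nd\xi$.

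\begin{lemma}\label{A1}
For $k=0,1$ and functions $f,\gamma$ on $\R^n$,
\begin{gather*}
\int\Lambda^{2k}\|\Theta f\|_\p^2\,d\mathfrak m\asymp\|f\|_{(k)}^2,\\
\int\Lambda^{2k}\|[\Theta,\gamma]f\|_\p^2\,d\mathfrak m\le C\tau^{n+4}\|\gamma\|_{C^2}^2\|f\|_{(k-1)}^2 .
\end{gather*}
\end{lemma}

\begin{proof}
Fix a frequency $\xi^*$. The set of $\xi$ for which the symbol of $\Theta$ is nonzero at $\xi^*$ has measure $\mathfrak m\asymp1$, and so has the subset where it equals $1$. On these sets $\Lambda\asymp|(\xi^*,\ts)|$. Plancherel's theorem gives the first assertion. The upper bound holds for every real $k$, and also with $\nabla\chi$ in place of $\chi$.

Let $\|\gamma\|_{C^2}=1$ and $r=\tau/\Lambda$. The commutator has the kernel
\[
r^{-n}e^{i\xi\cdot(y-z)}\check\chi\big((y-z)/r\big)\,\big(\gamma(z)-\gamma(y)\big).
\]
Write $\gamma(z)-\gamma(y)=\nabla\gamma(y)\cdot(z-y)+\gamma_2(y,z)$. Up to a factor of modulus one, the linear term gives $r\nabla\gamma\cdot(\nabla\chi)(r(D-\xi))$, to which the upper bound applies.

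We have $|\gamma_2|\le C|y-z|^2$ and $|\nabla_z\gamma_2|\le C|y-z|$. By Schur's test, the remaining operator $\mathcal R$ satisfies $\|\mathcal R\|\le Cr^2$ and $\|\mathcal R\p_j\|\le C(r+\Lambda r^2)$ on $L^2$. Hence $\Lambda^k\|\mathcal Rf\|_\p\le C\tau^2\Lambda^{-1}\|f\|_{(k-1)}$. Finally, $\int\Lambda^{-2}d\mathfrak m\le C\tau^n$.
\end{proof}

On a ball of radius comparable to $1/\sigma$, the functions $\sigma$, $e^\ell$ and $1+\sigma\delta$ vary by bounded factors. So the usual local $H^2$ and trace estimates, scaled to such balls, can be summed with any powers of these functions as weights.

\begin{lemma}\label{A2}
There is a fixed neighborhood $O$ of $\overline{\Sigma_0}$ such that
\[
\tau\int_Q|u|_2^2e^{2\ell}+\int_{Q\cap O}\frac{\sigma}{(1+\sigma\delta)^2}|u|_2^2e^{2\ell}\le C(I+J).
\]
\end{lemma}

\begin{proof}
Let $z=\sigma^{3/2}e^\ell u$. From \eqref{ell} with $k=1/2$, \eqref{lap} and \eqref{trace} we get
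\[
\int_Q\big(\tau\sigma|z|^2+|\nabla'\psi\cdot\nabla'z|^2\big)\le C(I+J).
\]
Near $\overline{\Sigma_0}$ the field $\nabla'\psi$ is transversal to $\Sigma$, where $z=0$. Hardy's inequality along its integral curves gives $\int|z|^2/\delta^2\le C(I+J)$ over a fixed neighborhood of $\overline{\Sigma_0}$. These two bounds prove the lemma with $\sigma^4|u|^2$ in place of $|u|_2^2$.

The local Dirichlet estimate for $\p_t^2+\Delta$ bounds the integral of $|u|_2^2$ over a ball of radius $1/\sigma$ by that of $C(|\p_t^2u+\Delta u|^2+\sigma^4|u|^2)$ over the doubled ball. We sum these estimates with the two weights, both of which are at most $\sigma e^{2\ell}$, after shrinking the neighborhood.
\end{proof}

\begin{lemma}\label{A3}
If $G,\dv G,\rot G\in L^2(Q)$ and $G$ has boundary values in $L^2(\Sigma)$, then
\[
\int_Q\sigma|G|^2e^{2\ell}\le C\int_Q(|\dv G|^2+|\rot G|^2)e^{2\ell}+C\int_\Sigma\sigma|G|^2e^{2\ell}.
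\]
\end{lemma}

\begin{proof}
Fix $t$ and let $P^2=\int_\Omega\sigma|G|^2e^{2\ell}$. On a slightly larger domain $\Omega'$, estimate \eqref{ell} with $k=-1$ gives $\|\sigma^{1/2}e^\ell f\|_{L^2}\le C\|\sigma^{-1}e^\ell\Delta f\|_{L^2}$ for $f\in C_0^\infty(\Omega')$. By the Hahn--Banach theorem there is a vector field $z$ on $\Omega'$ with
\[
\Delta z=\sigma e^{2\ell}G\,1_\Omega,\qquad\|\sigma e^{-\ell}z\|_{L^2(\Omega')}\le CP .
\]
The scaled interior and trace estimates give
\[
\|e^{-\ell}\nabla'z\|_{L^2(\Omega)}+\|\sigma^{-1/2}e^{-\ell}\nabla'z\|_{L^2(\p\Omega)}\le CP .
\]
In $P^2=\int_\Omega G\cdot\Delta z$ we write $\Delta z=\nabla'\dv z+\Dv\rot z$ and integrate by parts:
\[
P^2\le C\int_\Omega(|\dv G|+|\rot G|)|\nabla'z|+C\int_{\p\Omega}|G||\nabla'z| .
\]
The Cauchy--Schwarz inequality and integration in $t$ complete the proof.
\end{proof}

\end{document}
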